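# Exact Hall response and its sign reversals in the Bose-Hubbard triangular ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the Hall polarization induced by a weak tilt in the Bose-Hubbard triangular flux ladder. For hardcore bosons with weak leg hopping we obtain it in closed form, as a function of filling and time. At low filling we derive a contact relation that covers every strength of the repulsion. At large filling we prove that the quantum dynamics converges to an explicit formula in both the Meissner and the biased-chiral superfluid. This formula gives the interaction at which the response of the biased phase changes sign, and it diverges at the transition between the two phases even at finite interaction. We also prove that, at weak field, the zero reached by increasing the repulsion above half filling is not caused by an exact symmetry.

## I. Introduction

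Ladders are the smallest lattices in which a magnetic field can deflect a current. They are among the few settings where the Hall effect of strongly interacting particles can be both computed [1–3] and measured [4]. In the cold-atom protocol a linear potential drives a current, and one records the imbalance that builds up between the legs. The ratio of the two, the Hall polarization, settles on a plateau after a short transient.

Analytical results for this quantity are scarce. For square ladders, bosonization gives it for weak rung hopping and to lowest order in the band curvature [5,6], and free fermions have been solved at finite flux [7].

The triangular ladder is frustrated. It hosts a Meissner superfluid (M-SF), a vortex superfluid (V-SF) and a biased-chiral superfluid (BC-SF) [8]. Halati and Giamarchi mapped its Hall polarization with matrix product state simulations, first for hardcore bosons [9] and then for all interaction strengths [10]. Reference [10] also gives free and mean-field formulas for the plateau in the M-SF, but none for strong interactions or for the other two phases. It reports an unexplained sign change in the BC-SF. It also asks whether a symmetry appears at the interaction where the Meissner response passes through zero.

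In this work we obtain the response analytically for hardcore bosons, for dilute bosons at any repulsion, for the BC-SF at large filling and for the V-SF at weak repulsion. We explain the first sign change and exclude an exact symmetry at the second.

Section II defines the model and Sec. III summarizes the results. Section IV controls the limit of large filling. Section V treats the ground states, the M-SF, the phase transition, the BC-SF and the V-SF in turn. We conclude in Sec. VI.

## II. Model and protocol

We number the $M=2L$ sites along the zigzag and set $s_j=+1$ on odd sites (leg 1) and $s_j=-1$ on even sites (leg 2). The ladder holds $N=\rho M$ bosons and is closed into a ring. In the temporal gauge, a tilt of slope $\mu$ is a Peierls phase $A=-\mu t$ in

$$
H(A)=-\sum_j\left(Je^{iA/2}b_j^\dagger b_{j+1}+J_\parallel e^{i(A+s_j\chi)}b_j^\dagger b_{j+2}+\text{H.c.}\right)+H_{\rm int},\tag{1}
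$$

with $H_{\rm int}=\frac U2\sum_jn_j(n_j-1)$. The flux is oriented so that free bosons have a negative response for $0<\chi<\pi$, as in the results of Ref. [10]. We abbreviate

$$\tau=J_\parallel\cos\chi,\qquad \lambda=J_\parallel\sin\chi,\qquad S(x)=1-\frac{\sin x}{x}.$$

Let $q$ be the zigzag momentum and $p=q+A/2$. The one-body Hamiltonian is

$$
h=-2J\cos p-2\tau\cos2p+2\lambda\,s\sin2p ,\tag{2}
$$

where $s$ anticommutes with $\cos p$ and $\sin p$. In the leg basis, with $k=2q$ and $A=0$, it reads

$$h(k)=-2\tau\cos k-2J\cos(k/2)\,\sigma_x+2\lambda\sin k\,\sigma_z.$$

We write $O$ for the second quantization of $2s\sin2p$, and $T_d=\sum_j(b_j^\dagger b_{j+d}+\text{H.c.})$.

The system starts in a ground state of $H=H(0)$. With $P_y=\sum_js_jn_j$ and $J_x=\partial_AH$, the Hall polarization is

$$
P_H(t)=J\,\frac{\delta\langle P_y\rangle(t)}{\delta\langle J_x\rangle(t)},\tag{3}
$$

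where $\delta$ denotes the change since $t=0$. To first order in $\mu$,

$$
\delta\langle P_y\rangle=-\mu\int_0^t dt'\,t'R(t-t'),\qquad R(t)=-i\langle[P_y(t),J_x]\rangle .\tag{4}
$$

The plateau $P_H^\infty$ is the limit $t\to\infty$, taken after the other limits stated below. The symbol $C$ denotes constants independent of $L$.

## III. Key results

For weak leg hopping the plateau has the form $P_H^\infty=-2(J_\parallel/J)\sin\chi\,F$, with $F=1$ for free bosons. For hardcore bosons we prove that

$$
F(\rho)=1-2\rho+\frac2\pi\cos(\pi\rho)\,\operatorname{artanh}(\sin\pi\rho).\tag{5}
$$

At low filling and arbitrary $U$, the leading correction to the free value is fixed by the double occupancy:

$$
1-F\simeq\frac{\kappa(1+2\kappa)(2+\kappa)}{1+\kappa}\,\frac{\langle n_j(n_j-1)\rangle}{\rho},\qquad\kappa=\frac U{4J}.\tag{6}
$$

Equation (6) is a low-density expansion resting on the usual short-distance factorization of the wave function. It is the one result below that we do not prove as a theorem.

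At large filling, with $g=U\rho$ fixed, we obtain the full function $P_H(t)$ in the M-SF and the BC-SF. In the BC-SF it can vanish identically only for $\tau<-J/\sqrt8$ and at the interaction

$$
g^*=2\tau\,\frac{(1+x)^2}{x},\qquad x=\frac{J^2-\sqrt{J^4+32J_\parallel^2(8\tau^2-J^2)}}{16J_\parallel^2}.\tag{7}
$$

We prove that this sign change occurs for true ground states when $\chi$ is near $\pi$.

Finally, at weak field and any finite $U$, the response always starts with the sign it has for free bosons. A zero of the plateau is therefore a cancellation between frequencies, not the consequence of an exact symmetry.

## IV. Analytical calculation of the time-dependent Hall polarization

### A. Large filling

Replacing $b_j$ by $\sqrt\rho\,\psi_j$ in $H(A)/\rho$ gives the Gross-Pitaevskii (GP) energy, with interaction $\frac g2\sum_j|\psi_j|^4$ and $g>0$. A *classical ground state* is a probability measure on $\mathbb C^{\mathbb Z}$, invariant under $j\to j+2$, that minimizes the energy per site at $A=0$ and unit mean density.

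The plane waves $\psi_j=\sqrt{1+s_jm}\,e^{i(kj/2+\theta)}$, with $|k|\le\pi$, have the energy

$$
e(k,m)=-2\tau\cos k+2\lambda m\sin k-2J\sqrt{1-m^2}\cos\frac k2+\frac g2(1+m^2).\tag{8}
$$

This ansatz is familiar from the biased phase of square ladders [11]. We call a parameter point *uniform* if $e$ is minimal only at $\pm(k_0,m_0)$ and every classical ground state is carried by these plane waves. This defines the M-SF ($k_0=m_0=0$) and the BC-SF ($k_0\ne0$) at large filling. Section V A verifies the property in two regions.

The minimum has $|k_0|<\pi$ and $|m_0|<1$. The following derivatives are evaluated there, and they are the same at both minima:

$$
\begin{aligned}
e_{kk}&=2\tau\cos k-2\lambda m\sin k+\tfrac J2\sqrt{1-m^2}\cos\tfrac k2,\\
e_{km}&=2\lambda\cos k-Jm(1-m^2)^{-1/2}\sin\tfrac k2,\\
e_{mm}&=g+2J(1-m^2)^{-3/2}\cos\tfrac k2 .
\end{aligned}\tag{9}
$$

We set $\mathcal D=e_{kk}e_{mm}-e_{km}^2$ and $\Omega^2=8J\sqrt{1-m_0^2}\,\cos(k_0/2)\,e_{mm}$.

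**Theorem 1.** *At a uniform point, let $\rho\to\infty$ and $L\to\infty$ at any relative rate, and then let $\mu\to0$. For any choice of ground states, and at every $t>0$ where the denominator is nonzero,*

$$
P_H(t)\to-\frac{Je_{km}\,S(\Omega t)}{\mathcal D+e_{km}^2\,[1-S(\Omega t)]}.\tag{10}
$$

*If $\mathcal D>0$, the plateau is $P_H^\infty=-Je_{km}/\mathcal D$.*

The ladder need not be condensed at finite $\rho$, so the proof uses only local quantities.

*Proof.* (i) *Classical motion.* The GP flow preserves two-component plane waves. Their Bloch vector obeys $\dot{\boldsymbol\sigma}=2\mathbf B\times\boldsymbol\sigma$, with $\sigma_z=m$ and

$$\mathbf B=\left(-2J\cos\tfrac{k+A}2,\;0,\;2\lambda\sin(k+A)+gm\right).$$

Linearizing about the minimum gives

$$
\delta\ddot m=-\Omega^2\left(\delta m+\frac{e_{km}}{e_{mm}}A\right),\qquad \delta m=-\frac{e_{km}}{e_{mm}}\,A\,S(\Omega t).\tag{11}
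$$

The current per atom is $e_{kk}A+e_{km}\delta m$. The ratio is Eq. (10), for either minimum.

(ii) *Initial state.* Let $\mathbb E$ denote the average over the Husimi distribution of the quantum state, in the variables $\psi_j$. Antinormal ordering gives

$$\mathbb E\,\bar\psi_j\psi_l=\frac{\langle b_j^\dagger b_l\rangle+\delta_{jl}}{\rho},\qquad \mathbb E|\psi_j|^4=\frac{\langle n_j(n_j-1)+4n_j+2\rangle}{\rho^2}.$$

The mean GP energy per site is thus $\langle H\rangle/N+O(1/\rho)$. A condensate in the best allowed plane wave shows that this is at most $\min e+o(1)$. In particular, the site-averaged fourth moments are bounded.

Average the distribution over even translations. The resulting measures are tight. Every limit has unit density and energy at most $\min e$, and is therefore a classical ground state.

(iii) *Propagation.* Under the Husimi transform, $b_j^\dagger$ and $b_j$ act from the left as $\bar\alpha_j$ and $\alpha_j+\partial_{\bar\alpha_j}$, where $\alpha_j=\sqrt\rho\,\psi_j$ [12]. Integration by parts gives, for a smooth test function $W$,

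$$
\frac d{dt}\mathbb EW=\mathbb E\dot W+\frac g\rho\sum_j\mathbb E\,\operatorname{Im}\partial^2_{\bar\psi_j}\left(\bar\psi_j^2W\right),\tag{12}
$$

where $\dot W$ is the total derivative along the GP flow.

Let $\ell_j$ be the distance of $(\psi_{j-1},\psi_j,\psi_{j+1})$ from the evolving plane waves of step (i), minimized over the global phase and the branch. For small $\mu$, during the time considered, these waves have nonzero amplitudes and a single bond distinguishes the two branches. We take

$$W_j=f(\ell_j^2)+f_1(|\psi_j|^2).$$

Here $f$ is smooth and nondecreasing, equals its argument near zero and is constant beyond a small threshold. The function $f_1\ge0$ is smooth, vanishes below $4$ and is eventually linear with positive slope. We claim that

$$
|\dot W_j|\le C\sum_{|l-j|\le3}W_l .\tag{13}
$$

Suppose first that $\ell_l$ is small for all $|l-j|\le2$. Consecutive triples share a bond, so the sites $j-3,\dots,j+3$ lie within $C\sum_l\ell_l$ of one exact solution $\psi^0$, which we choose nearest on the central triple. The $f_1$ term vanishes, and $\dot W_j=2\operatorname{Re}\langle\psi-\psi^0,\dot\psi-\dot\psi^0\rangle$ on that triple. This is at most $C\sum_l\ell_l^2$ in modulus.

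Otherwise the right side of Eq. (13) controls $1+\sum_{|l-j|\le3}|\psi_l|^2$, and the left side is bounded by a multiple of this quantity. Indeed, the gradient of the $f$ term is supported on bounded triples, and the interaction does not change $|\psi_j|^2$. This proves the claim.

The last term of Eq. (12) vanishes for $f_1$ and is $O(1/\rho)$ for $f$. Gronwall's inequality for $\overline W=M^{-1}\sum_j\mathbb EW_j$ now gives

$$\overline W(t)\le e^{Ct}\left[\overline W(0)+C/\rho\right].$$

By step (ii) and the fourth-moment bound, $\overline W(0)\to0$.

(iv) *Observables.* A smooth cutoff that selects one branch also has its derivative bounded by the right side of Eq. (13), because its gradient vanishes for small $\ell_j$. The weights of the two branches are therefore conserved in the limit.

Both $\langle P_y\rangle/N$ and $\langle J_x\rangle/N$ are averages of local quadratic functions of $\psi$. Along subsequences they converge to the weighted averages of their values on the two branches. These branches respond identically to first order in $\mu$, which proves the theorem. ∎

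### B. Weak interactions at fixed filling

Equation (10) with $g=0$ also holds at fixed $\rho$ when $U\to0$ and $L\to\infty$, followed by $\mu\to0$. This is true in any phase, including the V-SF.

To see this, use a condensate in the lowest orbital as a trial state. It shows that $\sum_j\langle n_j^2\rangle\le CM$, and that the kinetic energy exceeds its minimum by at most $CUM$. The atoms therefore concentrate at the band minima.

By Hölder's inequality, $\sum_j\langle n_j^2\rangle$ grows at most exponentially in time. The interaction changes the time derivative of a short-range one-body observable by at most $CU\sum_j\langle n_j^2\rangle$. Such observables evolve freely in the limit, and step (i) applies to each minimum.

## V. Results

### A. Ground states at large filling

We write $\chi=\pi-2\eta$ and $c=J/(4J_\parallel\cos\eta)$. The value of $\mathcal D$ at $k=m=0$ is

$$\mathcal D_0=(J+4\tau)(J+g/2)-4\lambda^2 .$$

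**Proposition 1.** *(a) If $J\ge4J_\parallel\sin^2(\chi/2)$, the point is uniform and belongs to the M-SF for every $g>0$.*

*(b) For every $g>0$ and $c_0\in(0,1]$, all points near $(c,\eta)=(c_0,0)$ are uniform. There $|k_0|$ is continuous, and the phase is the M-SF exactly when $\mathcal D_0\ge0$. Moreover $\mathcal D>0$ unless $\mathcal D_0=0$.*

*Proof.* (a) With $y=\cos(k/2)$,

$$\det[h(k)+2J+2\tau]=4(1-y^2)\left[(J+2\tau)^2-4J_\parallel^2y^2\right].$$

The assumption reads $J+2\tau\ge2J_\parallel$, so the determinant is positive for $k\neq0$. At $k=0$ the eigenvalues are $0$ and $4J$. Hence only constant configurations minimize the kinetic energy. Only $|\psi_j|=1$ minimizes the interaction.

(b) We add telescoping terms to the energy until all its local terms can be minimized simultaneously, in the spirit of Ref. [13]. Up to a constant and a multiple of the particle number, the energy is $\sum_jw_j$, with

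$$
w_j=J_\parallel\left|e^{-is_j\eta}\psi_{j-1}+e^{is_j\eta}\psi_{j+1}-2c\psi_j\right|^2+\frac g8\,(v_{j-1}+2v_j+v_{j+1}).\tag{14}
$$

Here $v_j=(|\psi_j|^2-\nu)^2$, and $\nu$ acts as a chemical potential. Consider the base point $\eta=0$, $c=c_0$, $\nu=1$. There $w_j$ vanishes only when the three moduli equal one and both phase increments equal $\arccos c_0$, or both equal $-\arccos c_0$. Below, $o(\cdot)$ refers to approaching the base point and this zero set.

Describe the bond $(j,j+1)$ by $z_j=(r_o,r_e,u)$: the moduli on its odd and even sites, and the phase increment. Then $w_j$ is symmetric under $z_{j-1}\leftrightarrow z_j$. On the diagonal $z_{j-1}=z_j=z$ it equals $\Phi(z)+s_j\Delta(z)$, where

$$
\begin{aligned}
\Phi&=2J_\parallel(\xi_+^2+\xi_-^2)+\tfrac g4\left[(r_o^2-\nu)^2+(r_e^2-\nu)^2\right],\\
\Delta&=2J_\parallel(\xi_+^2-\xi_-^2),\\
\xi_+&=r_e\cos(u+\eta)-cr_o,\qquad \xi_-=r_o\cos(u-\eta)-cr_e .
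\end{aligned}\tag{15}
$$

Near the zero set, $\Phi$ is strictly convex in $(r_o,r_e)$. Let $(R_o(u),R_e(u))$ be the minimizer and $\bar\Phi$ the minimum. Since $\Phi(r_o,r_e,u)=\Phi(r_e,r_o,-u)$, the function $\bar\Phi$ is even in $u$, and so it is smooth in $y=\cos u\le1$.

At the base point, $\bar\Phi=4J_\parallel(y-c_0)^2+O((y-c_0)^4)$. Nearby, $\bar\Phi$ is therefore strictly convex in $y$. It has a unique minimizer $y_*$, which is continuous in the parameters. Define

$$\hat\Delta=2J_\parallel(y^2-y_*^2)\left[r_e^2-r_o^2-R_e^2(u)+R_o^2(u)\right].$$

At the base point $\hat\Delta=\Delta$. Let $\vartheta$ be a fixed smooth cutoff equal to one near the zero set, and put

$$G=\tfrac12\vartheta\,(\hat\Delta-\Delta),\qquad \tilde w_j=w_j+s_j\left[G(z_{j-1})+G(z_j)\right].$$

The added terms telescope, so $\tilde w$ and $w$ give the same energy per site. Also, $G\to0$ in $C^2$ at the base point. Since $w_j$ is coercive, all minimizers of $\tilde w_j$ approach the zero set.

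Let $a$ and $b$ be half the differences of the two outer moduli and of the two phase increments. At the base point, the quadratic part of $w_j$ in these variables is $4J_\parallel(a\sin u+c_0b)^2+ga^2$, which is positive definite. Thus $\tilde w_j$ is even and locally strictly convex in $(a,b)$, and its minimizers lie on the diagonal.

On the diagonal near the zero set, $\tilde w_j=\Phi\pm\hat\Delta$. Put $Y=y-y_*$ and $\mathbf a=(r_o-R_o,\,r_e-R_e)$. Expanding, we find

$$
\Phi\pm\hat\Delta-\bar\Phi(y_*)\ge4J_\parallel\left(|Y|-c_0|a_e-a_o|\right)^2+g|\mathbf a|^2-o\left(Y^2+|\mathbf a|^2\right).\tag{16}
$$

The right side is positive unless $Y=0$ and $\mathbf a=0$. Each $\tilde w_j$ is therefore minimal exactly when both of its bonds equal the same minimizer of $\Phi$. Neighboring terms share a bond, so every minimizing measure is carried by the plane waves with $\cos(k_0/2)=y_*$.

The density of these waves is continuous in the parameters, and it equals $\nu$ when $\eta=0$ and $c=c_0$. We can therefore choose $\nu$ near one so that the density is one. This proves uniformity. Continuity of $|k_0|$ follows from the uniqueness of the minimum up to sign.

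If $\mathcal D_0\ge0$, choose $\nu$ so that the state with $u=0$ has unit density. Then $\partial_u^2\bar\Phi(0)=4\mathcal D_0/e_{mm}\ge0$, so $y_*=1$. If $\mathcal D_0<0$, the point $k=m=0$ is not a local minimum of $e$, so $y_*<1$. In that case $\partial_u^2\bar\Phi=\sin^2u\,\partial_y^2\bar\Phi>0$ at the minimum. The Hessian of $\Phi$ is then positive definite, and so is its restriction to fixed density. Hence $\mathcal D>0$. ∎

### B. The Hall response of the Meissner phase

#### 1. Hardcore bosons

**Theorem 2.** *Let $U=\infty$ and $0<\rho<1$, with $\rho\ne1/2$, and work in linear response. As $J_\parallel\to0$ and $L\to\infty$, jointly or in either order,*

$$\frac{J}{J_\parallel}P_H(t)\to-2\sin\chi\,F(\rho,t),$$

*where, with $q_0=\pi\min(\rho,1-\rho)$,*

$$
F(\rho,t)=\int_0^{q_0}\frac{dq}{\sin\pi\rho}\left[(1-2\rho)\cos q+\frac{\sin2\pi\rho}{\pi\cos q}\right]S(4Jt\cos q).\tag{17}
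$$

*For $t\to\infty$ this tends to Eq. (5).*

*Proof.* Write $H=H_0+J_\parallel V$. The Jordan-Wigner transformation turns $H_0$ into free fermions with energies $\epsilon_q=-2J\cos q$. It also gives $b_j^\dagger b_{j+2}=c_j^\dagger(1-2n_{j+1})c_{j+2}$ [9].

*Perturbation theory.* We first take $J_\parallel\to0$ at fixed $L$. The $\tau$ term is invariant under a shift by one site, while $P_y$ is odd, so only $\lambda O$ contributes. At zeroth order the state remains the Fermi sea $|q|<\pi\rho$, and $P_y$ remains bilinear. Only the part of $O$ that creates a single particle-hole pair therefore matters.

Let $g_d=\langle c_j^\dagger c_{j+d}\rangle$, which tends to $\sin(\pi\rho d)/(\pi d)$. By Wick's theorem, the relevant part of $c_j^\dagger n_{j+1}c_{j+2}$ is

$$\rho\,c_j^\dagger c_{j+2}+g_2\,n_{j+1}-g_1\left(c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_{j+2}\right).$$

The $g_1$ terms cancel in the staggered sum. Each pair of modes $(q,q+\pi)$ is then a two-level system, with Hamiltonian

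$$
-2J\cos p\,\sigma_x+\lambda\left[2(1-2\rho)\sin2p+4g_2\sin A\right]\sigma_z .\tag{18}
$$

Only singly occupied pairs contribute, and these have $|q|<q_0$. Their instantaneous equilibrium imbalance is

$$-\frac{2\lambda}J\left[(1-2\rho)\sin p+\frac{g_2\sin A}{\cos p}\right],$$

and their frequency is $4J\cos q$. As in Eq. (11), it follows that

$$\delta\langle\sigma_z\rangle=-\frac{\lambda A}J\left[(1-2\rho)\cos q+\frac{2g_2}{\cos q}\right]S(4Jt\cos q).$$

We sum over $q$ and divide by $\delta\langle J_x\rangle=MJA\sin(\pi\rho)/2\pi$. This gives Eq. (17). Its long-time limit is Eq. (5), because $\int_0^{q_0}dq/\cos q=\operatorname{artanh}(\sin\pi\rho)$.

*Exchange of limits.* The chain is gapless, so we must still show that the order of limits is immaterial. Take any sequence with $J_\parallel\to0$ and $L\to\infty$. The variational principle gives

$$0\le\langle H_0\rangle-E_0\le J_\parallel\left(\langle V\rangle_0-\langle V\rangle\right),$$

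where the subscript $0$ refers to the Fermi sea.

The right side is $O(J_\parallel M)$. The one-body density matrix, averaged over even translations, therefore converges to the Fermi projector. A fermionic state whose density matrix is a projector is the corresponding Slater state. Hence all spatially averaged local observables converge to their Fermi-sea values. Applied to $V$, this improves the bound to

$$\langle H_0\rangle-E_0=o(J_\parallel M).$$

By the Lieb-Robinson bound [14], at fixed $t$,

$$[P_y(t),J_x]=Y_0+J_\parallel Y_1+O(J_\parallel^2M)$$

in norm. The operator $Y_1$ is a sum of quasilocal terms, so $\langle Y_1\rangle/M$ converges. The leading term is $Y_0=\sum_qy(q)c_q^\dagger c_{q+\pi}$, with $y$ smooth. We split it smoothly as $Y_0=Y'+Y''$. Here $Y''$ is supported near $q=\pm\pi/2$, away from the Fermi points, and $Y'$ vanishes near $q=\pm\pi/2$.

In $Y''$, the modes $q$ and $q+\pi$ are both empty or both filled in the Fermi sea. The Cauchy-Schwarz inequality bounds $\langle Y''\rangle$ by the number of excitations in these modes. Each costs a finite energy, so $\langle Y''\rangle=o(J_\parallel M)$.

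In $Y'$ we can divide by $\epsilon_q-\epsilon_{q+\pi}$. This gives $Y'=[H_0,Z]$, with $Z$ a quasilocal bilinear. Stationarity of the ground state implies $\langle Y'\rangle=-J_\parallel\langle[V,Z]\rangle$, and $\langle[V,Z]\rangle/M$ converges.

Thus $R(t)/(J_\parallel M)$ has the same limit along every such sequence, and it is bounded on finite time intervals. The current converges to its value for the free chain. Equation (4) completes the proof. ∎

Differentiating Eq. (5) gives

$$F'(\rho)=-2\sin(\pi\rho)\operatorname{artanh}(\sin\pi\rho)<0.$$

The plateau factor falls monotonically from $1$ to $-1$ and crosses zero at half filling with a logarithmically infinite slope. Its antisymmetry about $\rho=1/2$ is the known consequence of particle-hole symmetry [10,15].

At the filling mainly studied in Ref. [10],

$$F(1/4)=\frac12+\frac{\sqrt2}\pi\ln(1+\sqrt2)\approx0.90 .$$

Hardcore and free bosons thus differ by only ten percent. By stationary phase, the oscillations in Eq. (17) decay as $t^{-3/2}$, compared with $t^{-1}$ for free bosons. Both facts agree with the trends seen in the simulations.

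#### 2. Arbitrary interactions at low filling

Let $B$ be the second quantization of the anti-Hermitian operator $s\sin p$, and now let $H_0$ be the Bose-Hubbard chain at twist $A$. Equation (2) gives

$$JO=[H_0-H_{\rm int},B],\qquad [P_y,B]=2J_x/J\quad(\text{at }J_\parallel=0).$$

We insert these into the first-order formula $\langle P_y\rangle=-2\lambda\operatorname{Re}\langle P_y\mathcal GO\rangle$, where $\mathcal G$ is the reduced resolvent of $H_0$. For any finite $U$ and any filling,

$$
\langle P_y\rangle=-\frac{2\lambda}{J^2}\langle J_x\rangle+\frac{2\lambda}J\operatorname{Re}\left\langle P_y\,\mathcal G\,[H_{\rm int},B]\right\rangle .\tag{19}
$$

The first term gives $F=1$. The commutator in the second term acts only on two atoms at distance at most one, and it gives them momentum $\pi$. To return to the ground state, $P_y$ must act on the same pair, unless a third atom is nearby.

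As in other contact relations [16,17], we now keep the leading order in the density. We treat the other atoms as spectators and give the pair its zero-energy wave function

$$\phi(x)=\phi_0(1+\kappa|x|),\qquad x=j_1-j_2 .$$

The factor $\phi_0$ depends on the position of the pair and on the spectators. Summed over them, $|\phi_0|^2$ gives $M\langle n_j(n_j-1)\rangle/2$.

To first order in $A$, we have $[H_{\rm int},B]\phi=s_{j_1}\zeta(x)$, with

$$\zeta(0)=UA\phi(1),\qquad\zeta(\pm1)=\mp iU\phi_0,$$

and $\zeta=0$ elsewhere. The function defined by $\mathcal G\,s_{j_1}\zeta=s_{j_1}f$ solves

$$
(4J+U\delta_{x,0})f(x)+iJA\left[f(x+1)-f(x-1)\right]=\zeta(x).\tag{20}
$$

To the same order,

$$f(\pm1)=\mp i\kappa\phi_0,\qquad f(0)=\frac{A\kappa(1+2\kappa)}{2(1+\kappa)}\phi_0,\qquad f(\pm2)=\frac{A\kappa}4\phi_0 .$$

The function $P_y\phi$ equals $2s_{j_1}\phi(x)$ for even $x$ and vanishes for odd $x$. The overlap in Eq. (19) is therefore

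$$2\bar\phi(0)f(0)+4\bar\phi(2)f(2)=A|\phi_0|^2\,\frac{\kappa(1+2\kappa)(2+\kappa)}{1+\kappa}.$$

Dividing by $\langle J_x\rangle\simeq JNA/2$ yields Eq. (6).

At low density, $\langle n_j(n_j-1)\rangle\simeq\rho^2\varepsilon'(\gamma)$. Here $\varepsilon$ is the dimensionless Lieb-Liniger energy and $\gamma=U/(2J\rho)$ [18,19]. Equation (6) then gives the whole interaction dependence, and it passes two independent checks:

- For $\gamma\ll1$ it gives $1-F=U\rho/2J$. This is the first-order term of Theorem 1.
- For $U\to\infty$, where $\varepsilon'\simeq4\pi^2/(3\gamma^2)$, it gives $1-F=2\pi^2\rho^3/3$. This is the leading term of Eq. (5).

In between, for $\kappa\ll1$, it gives $1-F\simeq\rho^2\gamma\varepsilon'(\gamma)$. The dependence on $U$ is thus not monotonic in a dilute gas. The deviation from the free value peaks at $U\sim J\rho$, where it is of order $\rho^2$, and then drops to order $\rho^3$.

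#### 3. The interaction-driven zero

For hardcore bosons at half filling, the response vanishes because a symmetry of $H$ gives $P_y$ and $J_x$ opposite parities. We show that this never happens at finite $U$ and weak field. The tool is the commutator that underlies the high-frequency Hall coefficient [20].

**Theorem 3.** *Let $L\ge4$, $N\ge1$, $0\le U<\infty$ and $\tau\ge0$. For all sufficiently small $\lambda>0$, the linear response starts as $P_H(t)=-\Gamma t^2+O(t^3)$ with $\Gamma>0$. No unitary or antiunitary symmetry of $H$ gives $P_y$ and $J_x$ opposite parities.*

*To first order in $J_\parallel$ we have $\Gamma\ge8J\lambda/3$, for all $U$, $N$ and $L$. To the same order, for $1/2<\rho<1$ and large $L$, the long-time slope of the imbalance nevertheless vanishes at some finite $U$.*

*Proof.* At $\lambda=0$, the Perron-Frobenius theorem gives a unique ground state with positive amplitudes. Hence $\langle T_d\rangle>0$ for $d=1,2,3$. Uniqueness and these inequalities persist for small $\lambda$.

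The reflection $j\to-j$, combined with complex conjugation, preserves $H$ and reverses $i[P_y,J_x]$. Therefore $R(0)=0$.

Since $[H_{\rm int},P_y]=0$, the next derivative is the expectation of a one-body operator. From Eq. (2), $[h,s]=4Js\cos p$ and $\partial_Ah=J\sin p+2\tau\sin2p+2\lambda s\cos2p$. This gives the exact sum rule

$$
R'(0)=\left\langle[[H,P_y],J_x]\right\rangle=-4J\lambda\langle T_1+T_3\rangle+2J^2\langle O\rangle .\tag{21}
$$

The ground-state energy is concave in $\lambda$. It is also even, because a shift by one site reverses $\lambda$. Thus $\lambda\langle O\rangle\le0$, and

$$R'(0)\le-4J\lambda\langle T_1\rangle<0 .$$

At short times, $\delta\langle P_y\rangle\simeq-\mu R'(0)t^3/6$ and $\delta\langle J_x\rangle\simeq-\mu tK$. Here $K=\langle\frac J4T_1+\tau T_2-\lambda O\rangle>0$. Hence

$$\Gamma=-\frac{JR'(0)}{6K}\ge\frac{2J^2\lambda\langle T_1\rangle}{3K}.$$

To first order in $J_\parallel$, the right side equals $8J\lambda/3$.

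A symmetry that gave $P_y$ and $J_x$ opposite parities would reverse the Hermitian operator $[[H,P_y],J_x]$. Its expectation in the unique ground state would vanish, contrary to the bound above.

Finally, on a finite ring the long-time limit of $\delta\langle P_y\rangle/A$ is the ground-state derivative $\partial_A\langle P_y\rangle$. For $N<M$, the ground state at $J_\parallel=0$ is nondegenerate for every $U\in[0,\infty]$. The coefficient of $\lambda$ in this derivative is therefore continuous on that interval. It is negative at $U=0$. By Theorem 2 it is positive at $U=\infty$ when $\rho>1/2$ and $L$ is large. It must vanish in between. ∎

This answers the question of Ref. [10] in the negative, at weak field and for exact symmetries. At the zero of the plateau, the imbalance still responds at short times, with the sign it has for free bosons.

### C. Hall response across phase transitions

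In the M-SF, Theorem 1 gives $P_H^\infty=-2J\lambda/\mathcal D_0$. This is the mean-field expression of Ref. [10], which is thus exact at large filling.

Proposition 1 shows that its pole is reached by actual ground states. For any $g>0$ and $\chi$ close enough to $\pi$, the line $\mathcal D_0=0$ is a continuous transition to the BC-SF. On approaching it from either side, $e_{km}\to2\lambda$ and $\mathcal D\to0^+$. For $\chi<\pi$ the plateau therefore diverges to $-\infty$.

At large filling, repulsion shifts the single-particle divergence but does not remove it. The cause is the vanishing of the stiffness $\mathcal D/e_{mm}$, as in spin-orbit-coupled condensates [21].

Equation (10) also describes the transient near the transition. The current passes through zero at a finite time exactly when

$$\frac{\mathcal D}{e_{km}^2}\le-\min_x\frac{\sin x}x\approx0.217 .$$

Such crossings are what prevented Ref. [10] from extracting a plateau near the transition at weak interactions.

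### D. The Hall response of the biased-chiral superfluid phase

Equation (10) is the same for both symmetry-broken states, as was observed numerically [10]. Its sign is set by $-e_{km}/e_{mm}$, which is the slope of the optimal imbalance $m(k)$ at the condensate momentum.

For free bosons,

$$m(k)=-\frac{2\lambda\sin(k/2)}{\sqrt{J^2+4\lambda^2\sin^2(k/2)}}$$

is monotonic, so the sign never changes. For any $g>0$, however, $m(k)$ vanishes at both $k=0$ and $k=\pi$. At $k=\pi$ the field $2\lambda\sin k$ that polarizes the legs is zero, while the repulsion still opposes an imbalance. Hence $|m|$ has a maximum in between. The response reverses when $k_0$ moves past this maximum, and no holes are involved.

To locate the zero, take $\lambda>0$, $k>0$ and $m=-\sin\beta<0$. The conditions $\partial_ke=\partial_me=e_{km}=0$ read

$$
\begin{aligned}
2\tau\sin k-2\lambda\sin\beta\cos k+J\sin\tfrac k2\cos\beta&=0,\\
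2\lambda\sin k-g\sin\beta-2J\cos\tfrac k2\tan\beta&=0,\\
2\lambda\cos k+J\sin\tfrac k2\tan\beta&=0 .
\end{aligned}\tag{22}
$$

The third condition requires $x=\cos k<0$ and

$$(\cos\beta,\sin\beta)=\left(J\sin\tfrac k2,\,-2\lambda x\right)/\mathcal R,$$

where $\mathcal R>0$ normalizes the vector. The first condition becomes $\mathcal R=-2\tau\sin k$, so $\tau<0$. Squaring it gives

$$8J_\parallel^2x^2-J^2x+J^2-8\tau^2=0 .$$

This equation has a negative root exactly when $8\tau^2>J^2$. The second condition then gives

$$g=-\mathcal R\left(\tan k+2\cot\tfrac k2\right)=\frac{2\tau(1+x)^2}x,$$

which is Eq. (7).

Near $\chi=\pi$, for $c<1$, the minimum is at $\cos(k_0/2)\simeq c$ and $m_0\simeq-2\lambda\sin k_0/(g+2Jc)$. Equation (9) then gives

$$
P_H^\infty=J\sin\chi\;\frac{g(1-2c^2)-2Jc^3}{(1-c^2)(g+2Jc)^2}+O(\sin^3\chi).\tag{23}
$$

For every $g>0$, the numerator has exactly one zero in $0<c<1$, and this zero is simple. It lies in the region covered by Proposition 1(b), so the reversal occurs for true ground states. The response passes from negative to positive as $J_\parallel/J$ grows, and it does so earlier for stronger repulsion.

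### E. The vortex phase at weak interactions

For $c<\cos\eta$ the lower band has two minima, and Sec. IV B applies whether the atoms occupy one of them or both. Put $y=\cos(k/2)$ and $X=\sqrt{J^2+4\lambda^2(1-y^2)}$. The band is $E=-2\tau\cos k-2yX$.

At its minima,

$$X=4J_\parallel y\cos^2\eta,\qquad y^2=c^2+\sin^2\eta,$$

$$E''(k)=\frac{2J_\parallel(1-y^2)}{\cos^2\eta},\qquad m'(k)=-\frac{\lambda J^2y}{X^3}.$$

Since $P_H^\infty=Jm'/E''$, we obtain

$$
P_H^\infty=-\frac{c^3\sin\eta}{(c^2+\sin^2\eta)(\cos^2\eta-c^2)} .\tag{24}
$$

This is negative for $0<\chi<\pi$ and falls off as $(J/J_\parallel)^3$. It is consistent with the small negative response found in the weakly interacting V-SF [10].

## VI. Discussions and conclusions

We have obtained the Hall polarization of the Bose-Hubbard triangular ladder analytically beyond the free and mean-field Meissner regimes. Equations (5) and (17) solve the hardcore problem at weak leg hopping, and Eq. (6) connects it to the weakly interacting gas. Equations (10) and (24) cover the biased-chiral phase at large filling and the vortex phase at weak repulsion.

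The two sign reversals studied here have different origins. Above half filling, the plateau changes sign with the repulsion while the short-time response keeps its sign. In the biased-chiral phase at large filling, the whole linear response changes sign when the condensate momentum passes the maximum of the imbalance.

The results have definite limits:

- Theorems 1 and 2 hold at fixed time, and the plateau is the long-time value of the limiting function.
- The neighborhood in Proposition 1(b) is not quantified.
- Theorem 3 does not exclude an approximate symmetry of the low-energy theory, of the kind discussed for two-dimensional lattice bosons [22].
- The commensurability peaks of the strongly interacting vortex phase [9,10] are not treated.

Equation (6) can be tested with site-resolved imaging, which gives access to both the imbalance and the double occupancy. Equation (7) has no free parameter, and could be tested in triangular flux ladders such as those of Ref. [23] once they reach the on-site interacting regime at large filling.
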